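\documentclass{amsart}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amssymb,mathrsfs}
\usepackage[english]{babel}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\mre}{Re}

\begin{document}
\title{Endpoint norms of partial sums of Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S_N$ be the operator which maps a Dirichlet series to its $N$th partial sum. These operators are uniformly bounded on the Hardy space $\mathscr{H}^p$ precisely when $1<p<\infty$, and Saksman and Seip asked how fast their norms grow otherwise. We prove that the norm of $S_N$ has order $\log N/\log\log N$ on $\mathscr{H}^1$ and order $\log N$ on $\mathscr{H}^\infty$. The previous lower bound was of order $\log\log N$ in both cases. The test functions in $\mathscr{H}^1$ are squares of the products in separate variables used by Ortega-Cerd\`{a} and Seip and by Brevig for the Nehari problem. We also treat the range $0<p<1$, truncations of Hankel operators, and Dirichlet series involving finitely many primes.
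\end{abstract}

\maketitle

\section{Introduction}
Let $\mathfrak{p}_1<\mathfrak{p}_2<\cdots$ be the prime numbers. For a positive rational number $r=\prod_j\mathfrak{p}_j^{\alpha_j}$ and a point $z$ on the infinite-dimensional torus $\mathbb{T}^\infty$, set $z(r)=\prod_j z_j^{\alpha_j}$. Following Bohr, we identify the Dirichlet polynomial $\sum a_n n^{-s}$ with the function $\sum a_n z(n)$, and we write $\|\cdot\|_p$ for the (quasi-)norm of $L^p(\mathbb{T}^\infty)$. If $0<p<\infty$, then the Hardy space $\mathscr{H}^p$ is the completion of the Dirichlet polynomials with respect to $\|\cdot\|_p$. The space $\mathscr{H}^\infty$ consists of the Dirichlet series which represent bounded analytic functions in the half-plane $\mre s>0$, and the supremum over this half-plane equals $\|\cdot\|_\infty$. See \cite{Bayart02,HLS97} for these facts.

Our object of study is the \emph{partial sum operator}
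\[S_N\Big(\sum_{n=1}^\infty a_n n^{-s}\Big)=\sum_{n=1}^N a_n n^{-s},\]
whose norm on $\mathscr{H}^p$ will be denoted $\|S_N\|_p$. A theorem of Helson \cite{Helson59} implies that these norms are bounded in $N$ when $1<p<\infty$, so the functions $n^{-s}$ form a Schauder basis in this range (see also \cite{AOS14}). For every other $p$ the norms are unbounded, as can be seen from power series in $2^{-s}$.

Saksman and Seip \cite[Problem~4.5]{SS16} asked for the growth of $\|S_N\|_p$ when $p=1$, and more generally when $p\leq1$ or $p=\infty$. The questions about the existence of bases from the same list were recently answered by Ma, Lu and Zu \cite{MLZ26}. For the partial sums, the best endpoint estimates known to us are
\begin{equation}\label{eq:known}
\log\log N\ll\|S_N\|_1\ll\frac{\log N}{\log\log N}\qquad\text{and}\qquad\log\log N\ll\|S_N\|_\infty\ll\log N.
\end{equation}
Both lower bounds come from one variable. The first upper bound is due to Bondarenko, Brevig, Saksman and Seip \cite{BBSS19} and the second to Balasubramanian, Calado and Queff\'{e}lec \cite{BCQ06}. Our two main results show that the upper bounds give the true order of growth. Throughout, we use the abbreviation
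\[L(N)=\frac{\log N}{\log\log N}.\]

\begin{theorem}\label{thm:one}
It holds that
\[\frac{1-\log2}{\pi}\leq\liminf_{N\to\infty}\frac{\|S_N\|_1}{L(N)}\leq\limsup_{N\to\infty}\frac{\|S_N\|_1}{L(N)}\leq\frac{1}{2\pi}.\]
\end{theorem}

\begin{theorem}\label{thm:infty}
If $N\geq3$, then
\[\frac{\log N}{2\pi}-\frac{1}{\pi}\leq\|S_N\|_\infty\leq\frac{\log N+\log\log N}{\pi}+O(1).\]
\end{theorem}

We do not obtain asymptotic formulas. The leading constants differ by a factor less than $1.63$ in Theorem~\ref{thm:one} and by a factor $2$ in Theorem~\ref{thm:infty}.

The idea behind the lower bound in Theorem~\ref{thm:one} comes from Brevig's paper \cite{Brevig22} on minimal norm Hankel operators, which develops a construction of Ortega-Cerd\`{a} and Seip \cite{OCS12}. The starting point there is $\varphi(z)=(z_1+z_2)/\sqrt{2}$, whose $L^q$ norm has a positive derivative at $q=2$. Multiplying copies of $\varphi$ in separate variables amplifies this small effect, and adding such products gives an explicit counter-example to Nehari's theorem on $\mathbb{T}^\infty$. We apply the same amplification to the squares
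\begin{equation}\label{eq:test}
f(s)=\prod_{j=1}^k\bigg(\frac{1+\mathfrak{q}_j^{-s}}{\sqrt{2}}\bigg)^2,
\end{equation}
where $\mathfrak{q}_1,\ldots,\mathfrak{q}_k$ are distinct primes with product $M$. The argument has three steps.
\begin{enumerate}
\item[(i)] The function $u=\overline{z(M)}f$ is a probability density on $\mathbb{T}^\infty$. Its entropy $\int u\log u$ is additive over the factors, each of which contributes four times the derivative just mentioned, namely $1-\log2$.
\item[(ii)] Since $u$ is nonnegative, the entropy gives a lower bound for $\|S_Mf\|_1$. No information about the ordering of the divisors of $M^2$ is needed.
\item[(iii)] A random choice of the primes leaves a gap around $M$ among these divisors, which allows us to move the point of truncation from $M$ to a prescribed $N$ at a negligible cost.
\end{enumerate}

If $0<p<1$, then it is known from \cite{BBSS19} that $\log\|S_N\|_p$ has order $L(N)$. With the help of step (iii), we can locate the constant in an interval of length at most $(1-\log2)/2$, uniformly in $p$.

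\begin{theorem}\label{thm:small}
Suppose that $0<p<1$ and set $c_p=\sqrt{2/p}\,(1-p/2)^{1/p-1/2}$. Then
\[\log c_p\leq\liminf_{N\to\infty}\frac{\log\|S_N\|_p}{L(N)}\leq\limsup_{N\to\infty}\frac{\log\|S_N\|_p}{L(N)}\leq\frac12\log\frac1p.\]
\end{theorem}

The fact that \eqref{eq:test} is a square also has a consequence in the original setting of \cite{Brevig22}. For $\varphi$ in $\mathscr{H}^2$, the small Hankel operator $\mathbf{H}_\varphi$ has norm
\[\|\mathbf{H}_\varphi\|=\sup\big\{|\langle fg,\varphi\rangle|\,:\,\|f\|_2=\|g\|_2=1\big\},\]
where $f$ and $g$ are Dirichlet polynomials. Let $B_N$ be the best constant in the inequality $\|\mathbf{H}_{S_N\varphi}\|\leq B_N\|\mathbf{H}_\varphi\|$.

\begin{theorem}\label{thm:hankel}
As $N\to\infty$, it holds that $B_N\asymp L(N)$.
\end{theorem}

Our examples involve more and more primes as $N$ grows. This cannot be avoided. Konyagin, Queff\'{e}lec, Saksman and Seip \cite{KQSS22} proved that for bounded Dirichlet series in a fixed number of primes, the partial sums have order at most $\log\log N$. In that situation our methods give the exact constant at both endpoints. Let $\|S_N\|_{p,d}$ be the norm of $S_N$ on the subspace of $\mathscr{H}^p$ formed by the functions which depend only on $z_1,\ldots,z_d$.

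\begin{theorem}\label{thm:finite}
Let $d$ be a positive integer. If $p=1$ or $p=\infty$, then
\[\limsup_{N\to\infty}\frac{\|S_N\|_{p,d}}{\log\log N}=\frac{d}{\pi}.\]
\end{theorem}

For $d=1$ and $p=\infty$ this is Landau's classical estimate for the partial sums of bounded power series.

Two sections follow. Section~\ref{sec:products} carries out the steps (i)--(iii) and contains the proofs of Theorem~\ref{thm:one} and Theorem~\ref{thm:small}. In Section~\ref{sec:triangle} we view $S_N$ as a triangular truncation of matrices and prove Theorem~\ref{thm:infty}, Theorem~\ref{thm:hankel} and Theorem~\ref{thm:finite}.

\section{Products in separate variables}\label{sec:products}
Integrals without a specified domain are taken over $\mathbb{T}^\infty$ with respect to its Haar measure. A Dirichlet polynomial has \emph{length at most $X$} if its coefficients vanish for $n>X$. If $\|h\|_1=1$, then we set $\Ent(h)=\int|h|\log|h|$. The \emph{conjugate function} of a trigonometric polynomial $h=\sum_r c_r z(r)$ is
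\[\widetilde{h}=-i\sum_r\sgn(\log r)\,c_r z(r).\]
It is real whenever $h$ is real. If $f$ is a Dirichlet polynomial and $h=\overline{z(N)}f$, then comparing coefficients shows that
\begin{equation}\label{eq:conj}
\overline{z(N)}\,S_Nf=\frac12\Big(h-i\widetilde{h}+\int h\Big).
\end{equation}

The estimates in our first lemma go back to M.~Riesz, Zygmund and Kolmogorov in the case of the unit circle (see \cite[Ch.~VII]{Zygmund59}, and \cite{Pichorides72} for the constants). The use of such arguments on groups with ordered duals is due to Helson \cite{Helson59}. We give the proofs, since the constants matter.

\begin{lemma}\label{lem:conj}
Let $h$ be a trigonometric polynomial, let $0<\lambda<\pi/2$ and let $0<p<1$. There are constants $A_\lambda\geq1$ and $C_p$, independent of $h$, such that the following hold.
\begin{enumerate}
\item[(a)] If $h\geq0$ and $\|h\|_1=1$, then $\Ent(h)\leq\frac{\pi}{2}\|\widetilde{h}\|_1$.
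\item[(b)] If $\|h\|_\infty\leq1$, then $\int\exp(\lambda|\widetilde{h}|)\leq A_\lambda$.
\item[(c)] If $\|h\|_1=1$, then $\lambda\|\widetilde{h}\|_1\leq\Ent(h)+\log A_\lambda$.
\item[(d)] $\|\widetilde{h}\|_p\leq C_p\|h\|_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u$ be a real trigonometric polynomial and set $F=u+i\widetilde{u}$. Only characters $z(r)$ with $r\geq1$ occur in $F$, so $\int F^n=(\int u)^n$ for $n\geq0$. By Runge's theorem on a rectangle containing the range of $F$, it follows that
\begin{equation}\label{eq:mean}
\int\Phi(F)=\Phi\Big(\int u\Big)
\end{equation}
whenever $\Phi$ is analytic in a neighbourhood of the strip $\min u\leq\mre w\leq\max u$.

For (a), take $u=h$ and $\Phi(w)=(w+\varepsilon)\log(w+\varepsilon)$ with $\varepsilon>0$. The real part of \eqref{eq:mean} reads
\[\int(h+\varepsilon)\log|F+\varepsilon|=(1+\varepsilon)\log(1+\varepsilon)+\int\widetilde{h}\arg(F+\varepsilon).\]
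Use that $|F+\varepsilon|\geq h+\varepsilon$ and $|\arg(F+\varepsilon)|\leq\pi/2$, and let $\varepsilon\to0$.

For (b), fix $\lambda<\mu<\pi/2$ and an integer $J\geq3$ with $\mu\cos(\pi/J)\geq\lambda$. If $|u|\leq1$, then \eqref{eq:mean} with $\Phi(w)=e^{-i\mu w}$ gives $\int e^{\mu\widetilde{u}}\cos(\mu u)\leq1$, whence $\int e^{\mu\widetilde{u}}\leq1/\cos\mu$. We apply this to $u=\mre(\zeta h)$ for each $J$th root of unity $\zeta$. Since $\lambda|\widetilde{h}|\leq\mu\max_\zeta\mre(\zeta\widetilde{h})$, we get (b) with $A_\lambda=J/\cos\mu$.

For (c), let $\psi$ be a trigonometric polynomial with $\|\psi\|_\infty\leq1$. Jensen's inequality for the probability density $|h|$ and part (b) show that
\[\int|h|\big(\lambda|\widetilde{\psi}|-\log|h|\big)\leq\log\int\exp(\lambda|\widetilde{\psi}|)\leq\log A_\lambda.\]
Since $\int\widetilde{h}\psi=-\int h\widetilde{\psi}$, we obtain (c) by taking the supremum over $\psi$.

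For (d), suppose first that $u\geq0$. Using $\Phi(w)=(w+\varepsilon)^p$ and letting $\varepsilon\to0$, we find that $\cos(p\pi/2)\|\widetilde{u}\|_p^p\leq\|u\|_1^p$. If $u$ is real, choose a trigonometric polynomial $v$ with $|u|\leq v\leq|u|+\|u\|_1$ and write $u=v-(v-u)$. Finally, split $h$ into its real and imaginary parts.
\end{proof}

Let $\tau(M)$ be the number of divisors of $M$, and consider
\[G_M(s)=\frac{1}{\sqrt{\tau(M)}}\sum_{n\mid M}n^{-s}.\]
Then $\|G_M^2\|_1=\|G_M\|_2^2=1$. If $M$ is square-free, then $G_M^2$ is the function \eqref{eq:test}.

\begin{lemma}\label{lem:product}
Let $Q$ be a product of $k$ distinct primes.
\begin{enumerate}
\item[(a)] If $M=Q$, then $\pi\|S_M(G_M^2)\|_1\geq k(1-\log2)$.
\item[(b)] If $M=Q^{n-1}$ for an integer $n\geq2$, then $\pi\|S_M(G_M^2)\|_1\geq k(\log n-C)$ for an absolute constant $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M=Q^{n-1}$. Pairing each divisor of $M$ with its complementary divisor, we see that $\overline{z(M)}G_M=\overline{G_M}$. Hence $h=\overline{z(M)}G_M^2=|G_M|^2$ is nonnegative. Taking imaginary parts in \eqref{eq:conj} and using Lemma~\ref{lem:conj}~(a), we get
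\[\|S_M(G_M^2)\|_1\geq\frac12\|\widetilde{h}\|_1\geq\frac{1}{\pi}\Ent(h).\]
The function $h$ is a product of $k$ copies in separate variables of the Fej\'{e}r kernel
\[F_n(\theta)=\frac1n\big|1+e^{i\theta}+\cdots+e^{i(n-1)\theta}\big|^2,\]
and so $\Ent(h)=k\Ent(F_n)$. We have $F_2(\theta)=1+\cos\theta$, and the Fourier series of $\log F_2$ is $-\log2+2\cos\theta-\cos2\theta+\cdots$. Thus $\Ent(F_2)=1-\log2$, which proves (a). For (b), note that $v=F_n/n$ satisfies $v(\theta)\leq\min(1,\pi^2/(n\theta)^2)$ for $|\theta|\leq\pi$. Consequently,
\[\log n-\Ent(F_n)=n\int_{-\pi}^\pi v\log\frac1v\,\frac{d\theta}{2\pi}\ll n\int_{-\pi}^\pi v^{3/4}\,d\theta\ll1.\qedhere\]
\end{proof}

Lemma~\ref{lem:product}~(a) already gives the lower bound of Theorem~\ref{thm:one} along the sequence $N=\mathfrak{p}_1\cdots\mathfrak{p}_k$. The next two lemmas are needed to reach every $N$ with the same constant. Unique factorization alone would give the first of them with $k\log k$ in place of $k$ in the exponent, which is not enough.

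\begin{lemma}\label{lem:separation}
Fix $\varepsilon>0$ and a positive integer $D$. There is a constant $C$ such that for every sufficiently large $k$ there are distinct primes $\mathfrak{q}_1,\ldots,\mathfrak{q}_k\leq k^{1+\varepsilon}$ satisfying
\[\Big|\sum_{j=1}^k\alpha_j\log\mathfrak{q}_j\Big|\geq e^{-Ck}\]
for every non-zero $\alpha$ in $\{-D,\ldots,D\}^k$.
\end{lemma}

\begin{proof}
Choose $A$ such that $e^{\varepsilon A/2}>2D+1$ and set
\[y=k^{1+\varepsilon},\qquad\ell=\left\lceil\frac{Ak}{\log k}\right\rceil,\qquad\delta=\frac12y^{-2D\ell}.\]
Note that $\log(1/\delta)=O(k)$. Let $P$ be the number of primes not exceeding $y$. If $k$ is large, then $\ell\leq k$ and $P-k\geq k^{1+\varepsilon/2}$ by Chebyshev's estimate. Choose $(\mathfrak{q}_1,\ldots,\mathfrak{q}_k)$ uniformly at random among the $k$-tuples of distinct primes not exceeding $y$, and call a non-zero $\alpha$ \emph{bad} if $|\sum_j\alpha_j\log\mathfrak{q}_j|<\delta$. We will use that $|\log(a/b)|\geq1/\max(a,b)$ for distinct positive integers $a$ and $b$.

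If $\alpha$ has fewer than $\ell$ non-zero entries, then this inequality shows that $\alpha$ is never bad. Otherwise, fix a set $J$ of $\ell$ indices with $\alpha_j\neq0$ and condition on the primes $\mathfrak{q}_j$ with $j$ outside $J$. The numerator and the denominator of
\[r=\prod_{j\in J}\mathfrak{q}_j^{\alpha_j}\]
are at most $y^{D\ell}$, so different values of $\log r$ are at least $2\delta$ apart. Hence at most one value of $r$ makes $\alpha$ bad. This value determines the set $\{\mathfrak{q}_j:j\in J\}$, and so it arises from at most $\ell!$ of the at least $(P-k)^\ell$ equally likely choices of $(\mathfrak{q}_j)_{j\in J}$. The probability that $\alpha$ is bad is therefore at most
\[\frac{\ell!}{(P-k)^\ell}\leq k^{-\varepsilon\ell/2}\leq e^{-\varepsilon Ak/2}<(2D+1)^{-k}.\]
It follows that with positive probability no $\alpha$ is bad.
\end{proof}

\begin{lemma}\label{lem:shift}
Fix $0<\varepsilon<1/2$ and a non-constant polynomial $g$ in one variable. Let $N$ be sufficiently large and set $k=\lfloor(1-2\varepsilon)L(N)\rfloor$. There are distinct primes $\mathfrak{q}_1,\ldots,\mathfrak{q}_k$ with product $M$ and a positive integer $a$ such that $f(s)=\prod_{j=1}^kg(\mathfrak{q}_j^{-s})$ satisfies
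\[S_N(a^{-s}f)=a^{-s}S_Mf\qquad\text{and}\qquad S_N\big((a+1)^{-s}f\big)=(a+1)^{-s}S_{M-1}f.\]
\end{lemma}

\begin{proof}
Take the primes from Lemma~\ref{lem:separation} with $D=\deg g$. Since $k\leq\log N$, we have
\[\log M\leq(1+\varepsilon)k\log k\leq(1-\varepsilon)\log N.\]
Set $a=\lfloor N/M\rfloor$, so that $aM\leq N<(a+1)M$. If $N$ is large, then $a\geq N^\varepsilon/2\geq e^{Ck}$. Every $n\neq M$ which occurs in $f$ therefore satisfies
\[|\log(n/M)|\geq\frac1a>\log\frac{a+1}{a}.\]
If $n>M$, this means that $an>(a+1)M>N$. If $n<M$, it means that $(a+1)n<aM\leq N$. Both identities follow.
\end{proof}

The upper bounds rest, as in \cite{BBSS19}, on a comparison of different norms of a Dirichlet polynomial. We will use Weissler's inequality \cite{Weissler80}, which states that if $0<p<q<\infty$ and $r=\sqrt{p/q}$, then
\begin{equation}\label{eq:weissler}
\|g(r\,\cdot)\|_{L^q(\mathbb{T})}\leq\|g\|_{L^p(\mathbb{T})}
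\end{equation}
for every analytic polynomial $g$. It was first applied to Dirichlet series by Bayart \cite{Bayart02}. For $p\geq1$, the estimate for $\|g\|_q/\|g\|_p$ which results from the next lemma is due to Defant and P\'{e}rez \cite{DP17}.

\begin{lemma}\label{lem:dilation}
Fix $0<p<q<\infty$. For every large $N$ there is a coefficient multiplier $T$ such that
\[\|Tf\|_q\leq e^{o(L(N))}\|f\|_p\qquad\text{and}\qquad\|g\|_t\leq(q/p)^{(1/2+o(1))L(N)}\|Tg\|_t,\]
uniformly for all Dirichlet polynomials $f$, all Dirichlet polynomials $g$ of length at most $N$ and all $0<t<\infty$.
\end{lemma}

\begin{proof}
Set $y=\log N/(\log\log N)^3$ and $\varrho=1-1/\log N$. Let $T$ replace $z_j$ by $\varrho z_j$ if $\mathfrak{p}_j\leq y$ and by $\sqrt{p/q}\,z_j$ if $\mathfrak{p}_j>y$. By the standard pointwise estimate in $H^p(\mathbb{T})$, dilation by $\varrho$ maps $H^p(\mathbb{T})$ to $H^q(\mathbb{T})$ with norm at most $(1-\varrho^2)^{-1/p}\leq(\log N)^{1/p}$. We use this or \eqref{eq:weissler} in one variable at a time, interchanging the integrals by Minkowski's inequality with exponent $q/p$. The result is
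\[\|Tf\|_q\leq(\log N)^{y/p}\|f\|_p=e^{o(L(N))}\|f\|_p.\]

If $P$ is a polynomial in one variable of degree $D$ and $0<r<1$, then
\[\|P\|_{L^t(\mathbb{T})}\leq r^{-D}\|P(r\,\cdot)\|_{L^t(\mathbb{T})},\]
because the integral means of $w^DP(1/w)$ increase with the radius. Multiply a group of the variables of $g$ by a common factor $w$, apply this estimate in $w$, and integrate. This shows that dilating the group by $r$ reduces $\|g\|_t$ by a factor no smaller than $r^D$, where $D$ now is the total degree of $g$ in that group. The total degree is at most $\log N/\log2$ in the variables with $\mathfrak{p}_j\leq y$ and at most $\log N/\log y$ in the others. Since $\varrho^{-\log N/\log2}$ is bounded and $\log y\sim\log\log N$, we are done.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Apply Lemma~\ref{lem:shift} with $g(w)=(1+w)^2/2$, so that $f=G_M^2$. Multiplication by $a^{-s}$ is an isometry, and so Lemma~\ref{lem:product}~(a) gives
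\begin{equation}\label{eq:lower}
\|S_N\|_1\geq\|S_N(a^{-s}G_M^2)\|_1=\|S_M(G_M^2)\|_1\geq\frac{1-\log2}{\pi}\lfloor(1-2\varepsilon)L(N)\rfloor
\end{equation}
for all large $N$. The lower bound follows since $\varepsilon$ is arbitrary.

For the upper bound, we first reduce to polynomials which are not much longer than $N$. The function $\Lambda_w(\xi)=(1-|\xi|/w)_+$ is the Fourier transform of a probability measure on $\mathbb{R}$, and vertical translations are isometries of $\mathscr{H}^1$. Hence multiplying the $n$th coefficient by $\Lambda_w(\log n-b)$ is a contraction on $\mathscr{H}^1$ for every real $b$ and every $w>0$. Let $x=\log N$ and $0<w\leq x$. For $\xi\geq0$ we have
\[\mathbf{1}_{[0,x]}(\xi)=\mathbf{1}_{[0,x]}(\xi)\Lambda_w(\xi-x)+\frac{(x-\xi)_+-(x-w-\xi)_+}{w}.\]
As $(c-\xi)_+=c\Lambda_c(\xi)$ for $c>0$, the last term gives a multiplier of norm at most $2x/w$. If $\|f\|_1\leq1$, there is consequently a Dirichlet polynomial $g$ of length at most $Ne^w$ such that $\|g\|_1\leq1$ and $\|S_Nf-S_Ng\|_1\leq2x/w$.

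Let $E(X)\geq0$ be the supremum of $\Ent(g)$ over the Dirichlet polynomials of length at most $X$ with $\|g\|_1=1$. Combining the above with \eqref{eq:conj} and Lemma~\ref{lem:conj}~(c), we find that
\begin{equation}\label{eq:upper}
\|S_N\|_1\leq\frac{E(Ne^w)+\log A_\lambda}{2\lambda}+1+\frac{2\log N}{w}.
\end{equation}
To estimate $E(X)$, fix $q>1$. Jensen's inequality and Lemma~\ref{lem:dilation} with $p=1$ and $t=q$ yield
\[\Ent(g)\leq\frac{q}{q-1}\log\|g\|_q\leq\Big(\frac{q\log q}{2(q-1)}+o(1)\Big)L(X).\]
Letting $q\to1$, we conclude that $E(X)\leq(1/2+o(1))L(X)$. Now choose $w=\sqrt{\log N}$ in \eqref{eq:upper}, so that $L(Ne^w)\sim L(N)$. Letting first $N\to\infty$ and then $\lambda\to\pi/2$ completes the proof.
\end{proof}

\begin{remark}
Summing over disjoint blocks of variables, as in \cite[Thm.~3]{Brevig22}, we get an explicit function with large partial sums. Let $M_k$ be the product of the primes $\mathfrak{p}_j$ with $2^k\leq j<2^{k+1}$. Then $F=\sum_{k\geq1}k^{-2}G_{M_k}^2$ is in $\mathscr{H}^1$. Integrating out the variables outside the $k$th block turns $S_{M_k}F$ into $k^{-2}S_{M_k}(G_{M_k}^2)$ plus a constant of modulus less than $2$. Since $\log M_k\asymp k2^k$, Lemma~\ref{lem:product}~(a) shows that $\|S_NF\|_1\gg\log N/(\log\log N)^3$ when $N=M_k$ and $k$ is large.
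\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Let $T$ be given by Lemma~\ref{lem:dilation} with $q=1$, and let $f$ be a Dirichlet polynomial. Since $T$ commutes with $S_N$, we get from \eqref{eq:conj} and Lemma~\ref{lem:conj}~(d) that
\[\|TS_Nf\|_p=\|S_NTf\|_p\ll_p\|Tf\|_1\leq e^{o(L(N))}\|f\|_p.\]
The upper bound follows from the second estimate of Lemma~\ref{lem:dilation} with $g=S_Nf$ and $t=p$.

For the lower bound we follow \cite{BBSS19} in testing a single coefficient. Let $g$ be a non-constant polynomial with $\|g\|_{L^p(\mathbb{T})}=1$, and let $f$, $k$ and $M$ be as in Lemma~\ref{lem:shift}. Then $\|f\|_p=1$ and the coefficient of $M^{-s}$ in $f$ is $g'(0)^k$. Hence
\[|g'(0)|^{kp}=\|S_Mf-S_{M-1}f\|_p^p\leq2\|S_N\|_p^p.\]
Since $\varepsilon$ is arbitrary, the lower limit in the theorem is at least $\log|g'(0)|$. It remains to let $g$ approach
\[g_0(w)=\Big(\sqrt{1-p/2}+w\sqrt{p/2}\Big)^{2/p}\]
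uniformly on the closed unit disc, and to note that $\|g_0\|_{L^p(\mathbb{T})}=1$ and $g_0'(0)=c_p$.
\end{proof}

\section{Triangular truncation}\label{sec:triangle}
A finite matrix $(b_{m,n})$ generates the Dirichlet polynomial $\sum b_{m,n}(mn)^{-s}$, on which $S_N$ acts by deleting the entries with $mn>N$. On suitable rows and columns this is the main triangle projection. Its logarithmic growth is classically detected by the Hilbert matrix (see \cite{KP70}), through Hilbert's inequality
\begin{equation}\label{eq:hilbert}
\bigg|\sum_{i\neq j}\frac{x_iy_j}{j-i}\bigg|\leq\pi\Big(\sum_i|x_i|^2\Big)^{1/2}\Big(\sum_j|y_j|^2\Big)^{1/2}.
\end{equation}

\begin{lemma}\label{lem:triangle}
Suppose that $m_1,\ldots,m_K$ and $n_1,\ldots,n_K$ are positive integers such that $m_in_j\leq N$ if and only if $i\leq j$. Then
\[f(s)=\frac{1}{\pi K}\sum_{i\neq j}\frac{(m_in_j)^{-s}}{j-i}\]
satisfies $\|f\|_\infty\leq1$ and $\pi\|S_Nf\|_\infty\geq\log(K+1)-1$.
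\end{lemma}

\begin{proof}
The first claim is \eqref{eq:hilbert} with $x_i=z(m_i)$ and $y_j=z(n_j)$. For the second, we evaluate at $s=0$ and obtain
\[\pi S_Nf(0)=\frac1K\sum_{i<j}\frac{1}{j-i}=\frac1K\sum_{l=1}^K\frac{K-l}{l}\geq\log(K+1)-1.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infty}]
Let $K=\lfloor\sqrt{N}\rfloor$, and set $m_i=i$ and $n_j=\lfloor N/j\rfloor$. If $i\leq j$, then $m_in_j\leq N$. If $i>j$, then we use that $n_j\geq j$ to see that
\[m_in_j\geq jn_j+n_j>N-j+n_j\geq N.\]
The lower bound now follows from Lemma~\ref{lem:triangle}, since $K+1>\sqrt{N}$.

For the upper bound we use the well-known method of vertical convolution and keep track of the constant. Set $x=\log N$ and $\delta=\log(1+1/N)$. Let $\phi$ be the continuous function which equals $1$ on $[0,x]$, vanishes outside $[-x,x+\delta]$ and is linear on the two remaining intervals. Let
\[\kappa(t)=\frac{1}{2\pi}\int_{\mathbb{R}}\phi(\xi)e^{it\xi}\,d\xi.\]
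Clearly $|\kappa(t)|\leq x$, while integration by parts gives
\[|\kappa(t)|\leq\frac{1}{2\pi|t|}\bigg(\frac{2}{x|t|}+\min\Big(1,\frac{2}{\delta|t|}\Big)\bigg).\]
Using the first estimate for $|t|\leq1/x$ and the second for $|t|>1/x$, we get
\[\int_{\mathbb{R}}|\kappa(t)|\,dt\leq\frac1\pi\log\frac{x}{\delta}+O(1)=\frac{\log N+\log\log N}{\pi}+O(1).\]
Since $\phi(\log n)$ is $1$ for $n\leq N$ and $0$ for $n>N$, every $f$ in $\mathscr{H}^\infty$ satisfies
\[S_Nf(s)=\int_{\mathbb{R}}f(s+it)\kappa(t)\,dt.\]
This holds for $\mre s>1$ by absolute convergence and Fourier inversion, and hence for $\mre s>0$ by analytic continuation. The upper bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hankel}]
Let $F=a^{-s}G_M^2$ be the function from \eqref{eq:lower} with $\varepsilon=1/4$. Choose a unimodular function $\psi$ with $\langle S_NF,\psi\rangle=\|S_NF\|_1$ and let $\varphi$ be its orthogonal projection to $\mathscr{H}^2$. Then $\|\mathbf{H}_\varphi\|\leq\|\psi\|_\infty=1$. Since $F$ is the product of two unit vectors in $\mathscr{H}^2$, we have
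\[B_N\geq\|\mathbf{H}_{S_N\varphi}\|\geq|\langle F,S_N\varphi\rangle|=\|S_NF\|_1\gg L(N).\]

Conversely, suppose that $\varphi=\sum\varrho_nn^{-s}$ satisfies $\|\mathbf{H}_\varphi\|\leq1$. The matrix $(\overline{\varrho_{mn}})$ is then a contraction on $\ell^2$, and its first row shows that $\|\varphi\|_2\leq1$. Let $f=\sum a_mm^{-s}$ and $g=\sum b_nn^{-s}$ be Dirichlet polynomials with $\|f\|_2=\|g\|_2=1$. Then
\[\langle fg,S_N\varphi\rangle=\sum_{m,n\leq N}A_{m,n}\overline{\varrho_{mn}},\qquad\text{where}\qquad A_{m,n}=a_mb_n\mathbf{1}_{\{mn\leq N\}}.\]
Place disjoint intervals $I_m$ of length $|a_m|^2$ and $J_n$ of length $|b_n|^2$ in $(0,2)$, ordered according to the numbers $m$ and $\lfloor N/n\rfloor+1/2$, respectively. Then $I_m$ lies to the left of $J_n$ if and only if $mn\leq N$. Up to unimodular factors in the rows and columns, $A$ is the matrix of the Volterra operator on $L^2(0,2)$ with respect to the normalized indicator functions of these intervals, where intervals of length zero are discarded. The $j$th singular value of $A$ is therefore at most that of the Volterra operator, which is $4/((2j-1)\pi)$.

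Set $K=\max_{n\leq N^2}\tau(n)$ and split the singular value decomposition of $A$ after $K$ terms. This gives $A=A'+A''$, where $A'$ has trace norm $O(\log K)$ and $A''$ has Hilbert--Schmidt norm $O(K^{-1/2})$. The contribution of $A'$ to $\langle fg,S_N\varphi\rangle$ is $O(\log K)$ by trace duality. The contribution of $A''$ is $O(1)$ by the Cauchy--Schwarz inequality, because
\[\sum_{m,n\leq N}|\varrho_{mn}|^2\leq K\|\varphi\|_2^2\leq K.\]
Wigert's bound for the divisor function gives $\log K\ll L(N)$, and so $B_N\ll L(N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $M=(\mathfrak{p}_1\cdots\mathfrak{p}_d)^{n-1}$, so that $\log\log M=\log n+O(1)$ as $n\to\infty$. The lower bound for $p=1$ is Lemma~\ref{lem:product}~(b). For $p=\infty$, let $m_1<\cdots<m_K$ be the $K=n^d$ divisors of $M$ and set $n_j=M/m_j$. Lemma~\ref{lem:triangle} then shows that $\pi\|S_M\|_{\infty,d}\geq d\log n-1$.

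The proof of \eqref{eq:upper} introduces no new variables, so this estimate holds for $\|S_N\|_{1,d}$ with the supremum defining $E$ restricted to polynomials in $z_1,\ldots,z_d$. Take $w=\log N$. If such a polynomial $g$ has length at most $N^2$ and $\|g\|_1=1$, then it has at most $(1+2\log N/\log2)^d$ non-zero coefficients, each of modulus at most $1$. Thus
\[\Ent(g)\leq\log\|g\|_\infty\leq d\log\log N+O(1).\]
Letting $N\to\infty$ and then $\lambda\to\pi/2$, we get the upper bound for $p=1$.

It remains to prove the upper bound for $p=\infty$. Suppose that $f$ depends only on $z_1,\ldots,z_d$ and that $\|f\|_\infty\leq1$. Passing to Fej\'{e}r means on $\mathbb{T}^d$, we may assume that $f$ is a polynomial. Set $g=S_Nf$. By \eqref{eq:conj} and Lemma~\ref{lem:conj}~(b),
\[\int e^{2\lambda|g|}\leq e^{2\lambda}A_\lambda.\]
The degree of $g$ in each variable is at most $D=\log N/\log2$. Given $0<\varepsilon<1$, Bernstein's inequality shows that $|g|\geq(1-\varepsilon)\|g\|_\infty$ on a cube of measure $(\varepsilon/(\pi dD))^d$ centred at a point where $|g|$ is maximal. Restricting the integral to this cube and taking logarithms, we obtain
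\[2\lambda(1-\varepsilon)\|g\|_\infty\leq d\log\log N+O(1),\]
where the implied constant depends only on $d$, $\varepsilon$ and $\lambda$. We finish by letting $N\to\infty$, and then $\varepsilon\to0$ and $\lambda\to\pi/2$.
\end{proof}

\end{document}
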